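\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[hmargin=1.08in,vmargin=1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\per}{\operatorname{per}}
\newcommand{\haf}{\operatorname{haf}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\rw}{\operatorname{rw}}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathsf T}

\title[Permanents of bounded rank-width]{Permanents of matrices of
bounded rank-width by elimination of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anwar recently proved that the permanent of a matrix of bounded
rank-width, over any field, can be computed in polynomial time. We
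give a short self-contained proof. The permanent is the value of a
linear functional on one monomial. Expansion along a row gives a rule
that removes a variable whenever the rows of a cut are dependent, and
the algorithm only multiplies polynomials and applies this rule. The
argument is the same in every characteristic, and a suitable tree is
found by elementary linear algebra. We also recover the bound on the
bit complexity, Anwar's tree formula, and the bound
\(p^{O(k)}n^{O(1)}\) for rank-width \(k\) in characteristic \(p\).
The algorithm applies to hafnians without change.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, \(A=(a_{ij})\) is a matrix of order \(n\geq1\) with
entries in an arbitrary field \(\F\). We wish to compute
\[
 \per A=\sum_{\sigma\in S_n}a_{1,\sigma(1)}\cdots a_{n,\sigma(n)} .
\]

Polynomial-time algorithms were given by Barvinok \cite{Barvinok} when
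the rank is bounded, and by Flarup and Lyaudet \cite{FL} when the
weighted clique-width is bounded. Lyaudet asked whether it is enough
to bound the rank-width, that is, the ranks of the off-diagonal blocks
along some binary tree; see \cite[\S1]{Anwar}. Anwar
\cite[Theorem 3.1]{Anwar} showed that it is. We know of no other
earlier proof.

Anwar's proof introduces new coordinates at each node of the tree and
records the partial matchings below the node in a polynomial. To merge
two nodes, it factors the blocks between them through coupling
matrices, applies the exponential of a second-order differential
operator, and changes coordinates. A further count with multinomial
coefficients makes the merge meaningful in positive characteristic.
The tree comes from the branch-width algorithm of Korhonen and Oum
\cite{KO}.

We keep from \cite{Anwar} the plan of passing polynomials in few
variables up a tree, but we use different polynomials. They all lie in
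one ring, with a variable for each row and each column, and the merge
is ordinary multiplication. The number of variables is kept small by
the single rule
\[
 zg\ \longmapsto\ \ell g+\delta g ,
\]
where the linear form \(\ell\) and the derivation \(\delta\) are read
from a linear relation among the rows of a cut. Thus the algorithm
needs no cut coordinates, couplings, exponentials or enumeration of
partial matchings, and the characteristic plays no part. A second
short lemma finds the tree, so no decomposition theorem is quoted.

Several ingredients have earlier sources. Our functional is the formal
Gaussian expectation of Isserlis \cite{Isserlis} and Wick \cite{Wick},
and \eqref{eq:expand} is Gaussian integration by parts. Polynomials in
few variables were used for permanents of low rank by Barvinok
\cite{Barvinok}, and for hafnians of low rank by Bj\"orklund, Gupt and
Quesada \cite{BGQ}. Replacing a partial solution by a smaller one that
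behaves alike under all completions is standard; see, for instance,
\cite{BCKN}. The method of building a tree by repeatedly splitting a
basis of a cut is that of Oum and Seymour \cite{OS}, and Oum
\cite{Oum} showed for graphs that it does not require general
submodular minimization. We find each split by guessing a few columns
and taking a closure. For related descriptions of the cuts of small
rank, see Boja\'nczyk et al.\ \cite{LowRank} and Oum and
Soko{\l}owski \cite{OSok}.

Theorem~\ref{thm:main} gives the algorithm and its bit complexity.
Proposition~\ref{prop:formula} gives the explicit sum that is also
part of Anwar's statement; the algorithm does not use it. Together
they contain every assertion of \cite[Theorem 3.1]{Anwar}.
Theorem~\ref{thm:positive} is the running time in
\cite[Theorem 3.2]{Anwar}, and Corollary~\ref{cor:hafnian} extends both
running times to hafnians. The other results of \cite{Anwar} are not
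considered here.

\section{Preliminaries}

\subsection{}

For \(I\subseteq[n]=\{1,\ldots,n\}\) put \(I^c=[n]\setminus I\). The
\emph{width} of \(I\) is
\[
 w(I)=\rk A[I,I^c]+\rk A[I^c,I].
\]
A \emph{tree} will mean a rooted binary tree with leaf set \([n]\),
and we identify a node with its set of descendant leaves. The width of
a tree is the largest width of a node. The \emph{rank-width}
\(\rw(A)\) is the least width of a tree. This is the convention of
\cite{Anwar}, and is the bi-rank-width of Kant\'e and Rao \cite{KR}.
Unless bit complexity is mentioned, a field operation or a zero test
counts as one operation.

Take a variable \(x_i\) for row \(i\) and a variable \(y_i\) for
column \(i\), and call \(i\) the \emph{index} of both. Put
\[
 Z_I=\{x_i,y_i:i\in I\},\qquad Z=Z_{[n]},\qquad
 m_I=\prod_{z\in Z_I}z .
\]
Let \(M\) be the symmetric \(Z\times Z\) matrix with
\(M(x_i,y_j)=M(y_j,x_i)=a_{ij}\) and all other entries zero. The
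matrix \(M_I=M[Z_I,Z_{I^c}]\) is, after reordering, the direct sum of
\(A[I,I^c]\) and \(A[I^c,I]^{\T}\). Hence \(\rk M_I=w(I)\).

\subsection{}

Define a linear functional \(\varphi\) on the polynomial ring
\(\F[Z]\) by
\[
 \varphi(z_1\cdots z_d)=\sum_{\pi}\prod_{\{a,b\}\in\pi}M(z_a,z_b)
 \qquad(z_1,\ldots,z_d\in Z),
\]
where \(\pi\) runs over the partitions of \([d]\) into pairs.
Variables may be repeated, and \(\varphi(1)=1\). A nonzero term pairs
each row variable with a column variable, so
\[
 \varphi(m_{[n]})=\per A .
\]

For \(z\in Z\) let \(\delta_z=\sum_{z'\in Z}M(z,z')\,\partial_{z'}\),
where \(\partial_{z'}\) is the partial derivative. Define
\(\delta_\ell\) for a linear form \(\ell\) by linearity. Then
\begin{equation}\label{eq:expand}
 \varphi(\ell f)=\varphi(\delta_\ell f)\qquad(f\in\F[Z]).
\end{equation}
Indeed, we may take \(\ell\) to be a variable and \(f\) a monomial,
and then we are sorting the pairings by the partner of the first
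factor. This is the expansion of a permanent along a row or a column.

Finally, write \(f\equiv_I g\) if
\[
 \varphi(fh)=\varphi(gh)\qquad\text{for all }h\in\F[Z_{I^c}].
\]
This equivalence relation respects linear combinations.

\section{Main results}

\subsection{}

The first theorem answers Lyaudet's question. The case \(\rw(A)=0\) is
covered by taking \(k=1\).

\begin{theorem}[Anwar]\label{thm:main}
Fix positive integers \(K\) and \(k\).
\begin{enumerate}
\item Given \(A\) and a tree of width at most \(K\), one can compute
\(\per A\) in \(O_K(n^{2K+1})\) operations.
\item Given only \(A\), with \(\rw(A)\leq k\), one can find a tree of
width at most \(3k+2\) in \(O_k(n^{k+5})\) operations, and hence
compute \(\per A\) in \(O_k(n^{6k+5})\) operations.
\item If \(A\) is rational, both algorithms have polynomial bit
complexity.
\end{enumerate}
\end{theorem}

At each node \(I\) the algorithm replaces \(m_I\) by an equivalent
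polynomial in at most \(w(I)\) variables. The root has width zero, so
its polynomial is a constant, and this constant is the permanent. For
example, let \(A\) have zeros on the diagonal and ones elsewhere, and
let \(I=\{1,2\}\). Eliminating \(x_2\) and then \(y_2\) by the rule
\eqref{eq:rule} below gives
\[
 x_1y_1x_2y_2\ \equiv_I\ x_1^2y_1y_2+x_1y_2-x_1y_1
 \ \equiv_I\ x_1^2y_1^2+2x_1y_1+1 .
\]

\subsection{}

The notation of this subsection is needed only for Anwar's sum. Fix a
tree. At each node choose matrices \(R_I\) and \(C_I\) whose columns
are bases of the column spaces of \(A[I,I^c]\) and \(A[I^c,I]^{\T}\).
Let \(\xi_I\) and \(\eta_I\) be vectors of new variables, one for each
of these columns. Let \(\sigma_I\) be the substitution
\(x_i\mapsto(R_I\xi_I)_i\), \(y_i\mapsto(C_I\eta_I)_i\) for
\(i\in I\).

Suppose that \(I\) has children \(U,V\). Since \(U^c=V\cup I^c\) and
\(V^c=U\cup I^c\), there are unique matrices
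\(B_{UV},B_{VU},S_J,T_J\) with
\begin{gather}
 A[U,V]=R_UB_{UV}C_V^{\T},\qquad A[V,U]=R_VB_{VU}C_U^{\T},
 \label{eq:blocks}\\
 R_I[J,:]=R_JS_J,\qquad C_I[J,:]=C_JT_J\qquad(J=U,V).\notag
\end{gather}
Let \(\rho_I\) substitute \(S_J\xi_I\) for \(\xi_J\) and
\(T_J\eta_I\) for \(\eta_J\), so that
\(\rho_I\sigma_U\sigma_V=\sigma_I\). Put
\[
 \mathcal D_I=\partial_{\xi_U}^{\T}B_{UV}\partial_{\eta_V}
             +\partial_{\xi_V}^{\T}B_{VU}\partial_{\eta_U}.
\]
If \(\Delta=\sum b_{\alpha\beta}\partial_\alpha\partial_\beta\), with
\(\alpha\) and \(\beta\) running over two disjoint sets of variables,
set
\begin{equation}\label{eq:exp}
 e^{\Delta}=\prod_{\alpha,\beta}\ \sum_{d\geq0}
 b_{\alpha\beta}^d\,\frac{\partial_\alpha^d}{d!}\,\partial_\beta^d .
\end{equation}
Here \(\partial_\alpha^d/d!\) sends \(\alpha^a\) to
\(\binom ad\alpha^{a-d}\), so \eqref{eq:exp} makes sense over every
field. Let \(\mathcal M_I\) consist of the monomials having the same
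degree, at most \(|I|\), in \(\xi_I\) and in \(\eta_I\). Write
\([\mu]f\) for the coefficient of \(\mu\) in \(f\).

\begin{proposition}[Anwar]\label{prop:formula}
For every tree,
\begin{equation}\label{eq:formula}
 \per A=\sum_{(\mu_I)}\
 \prod_{i=1}^n[\mu_{\{i\}}]\,\sigma_{\{i\}}(a_{ii}+x_iy_i)
 \prod_{I}[\mu_I]\,\rho_I e^{\mathcal D_I}(\mu_U\mu_V).
\end{equation}
The sum is over all choices of \(\mu_I\in\mathcal M_I\) at the nodes,
so that \(\mu_{[n]}=1\). The last product is over the internal nodes
\(I\), with children \(U,V\). For trees of bounded width the sum can
be computed in polynomial time, and with polynomial bit complexity if
\(A\) is rational.
\end{proposition}

\subsection{}

In positive characteristic we may discard \(p\)th powers of the
variables, as is done in \cite{Anwar}. The exponent of \(n\) then
becomes an absolute constant.

\begin{theorem}[Anwar]\label{thm:positive}
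If \(\F\) has characteristic \(p>0\) and \(\rw(A)\leq k\), where
\(k\geq1\), then \(p^{O(k)}n^{O(1)}\) operations suffice to compute
\(\per A\) from \(A\). The implied constants are absolute.
\end{theorem}

\section{Application to hafnians}

The hafnian of a symmetric matrix \(A\) is
\(\haf A=\sum_\pi\prod_{\{i,j\}\in\pi}a_{ij}\), summed over the
partitions \(\pi\) of \([n]\) into pairs. It is the weighted number of
perfect matchings in a graph that need not be bipartite.

\begin{corollary}\label{cor:hafnian}
For symmetric \(A\), the bounds for computing \(\per A\) in
Theorems~\ref{thm:main} and~\ref{thm:positive} also hold for computing
\(\haf A\).
\end{corollary}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Evaluation on a given tree}
A linear relation among the rows of a cut allows us to remove a
variable.

\begin{lemma}\label{lem:eliminate}
Let \(S\subseteq Z_I\), and suppose that the rows of \(M_I\) labelled
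by \(S\) are linearly dependent. Then there is \(z\in S\) such that
each \(f\in\F[S]\) satisfies \(f\equiv_I f'\) for some
\(f'\in\F[S\setminus\{z\}]\) with \(\deg f'\leq\deg f\).
\end{lemma}

\begin{proof}
Take a minimal dependent subset of these rows, and write one of them,
row \(z\), as a combination of the others with coefficients \(c_s\).
Put \(\ell=\sum_s c_s s\) and \(\delta=\delta_{z-\ell}\). The relation
says that the derivation \(\delta\) annihilates every variable in
\(Z_{I^c}\). For \(g\in\F[S]\) and \(h\in\F[Z_{I^c}]\), equation
\eqref{eq:expand} therefore gives
\[
 \varphi\bigl((z-\ell)gh\bigr)=\varphi\bigl(\delta(gh)\bigr)
 =\varphi\bigl((\delta g)h\bigr).
\]
In other words,
\begin{equation}\label{eq:rule}
 zg\ \equiv_I\ \ell g+\delta g .
\end{equation}
Let \(g\) be a monomial. The right side has at most \(2|S|\) terms,
all in \(\F[S]\). Each has smaller degree in \(z\) than \(zg\), and no
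larger total degree. For \(d=\deg f,\ldots,1\) in turn, apply
\eqref{eq:rule} to all terms of degree \(d\) in \(z\); we call this a
\emph{round}. After the last round \(z\) has disappeared.
\end{proof}

\begin{proof}[Proof of part \textup{(1)}]
Working up from the leaves, we compute at each node a set
\(S_I\subseteq Z_I\) and a polynomial \(f_I\in\F[S_I]\) with
\[
 f_I\equiv_I m_I,\qquad |S_I|\leq w(I),\qquad \deg f_I\leq2|I|.
\]
At a leaf, start with \(f=m_I\) and \(S=Z_I\). At a node with children
\(U,V\), start with \(f=f_Uf_V\) and \(S=S_U\cup S_V\). Then
\(f\equiv_I m_I\). Indeed, for \(h\in\F[Z_{I^c}]\) we have
\(f_Vh\in\F[Z_{U^c}]\) and \(m_Uh\in\F[Z_{V^c}]\), whence
\[
 \varphi(f_Uf_Vh)=\varphi(m_Uf_Vh)=\varphi(m_Um_Vh).
\]
Now apply Lemma~\ref{lem:eliminate} until the rows of \(M_I\) labelled
by the remaining variables are independent. This gives \(S_I\) and
\(f_I\). At the root no variable remains, so
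\(f_{[n]}=\varphi(f_{[n]})=\varphi(m_{[n]})=\per A\).

Each polynomial has at most \(2K\) variables and degree at most
\(2n\), and so has \(O_K(n^{2K})\) coefficients. In a product each
monomial arises once, since the factors have no common variable. In an
elimination the relation is found in \(O_K(n)\) operations, and each
monomial is rewritten at most once. There are \(n-1\) products and
\(2n\) eliminations, one for each variable. The total is
\(O_K(n^{2K+1})\).
\end{proof}

\subsubsection{Finding the tree}
We build the tree from the root. The next lemma keeps the widths from
growing.

\begin{lemma}\label{lem:split}
Suppose that \(\rw(A)\leq k\) and \(3k<w(I)\leq3k+2\). In
\(O_k(n^{k+4})\) operations one can partition \(I\) into two nonempty
sets of width less than \(w(I)\).
\end{lemma}

\begin{proof}
Let \(Q\subseteq Z_{I^c}\) label a basis of the columns of \(M_I\), so
that \(|Q|=w(I)\). Call \(X\subseteq[n]\) \emph{good} if
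\(w(X)\leq k\) and each of \(Z_X\) and \(Z_{X^c}\) contains more than
\(k\) members of \(Q\).

A good set gives the required partition. Every column of
\(M_{I\cap X}\) has its label in \(Z_{X^c}\) or in \(Z_{I^c}\). Those
of the first kind span a space of dimension at most \(k\), and those
of the second kind are combinations of the columns labelled by \(Q\).
Hence
\[
 w(I\cap X)\leq k+|Q\cap Z_X|<|Q|=w(I).
\]
Since \(X^c\) is also good, \(w(I\setminus X)<w(I)\). In particular
neither part equals \(I\).

A good set exists. In a tree of width at most \(k\), take a minimal
node \(X_0\) for which \(Q_0=Q\cap Z_{X_0}\) has more than \(k\)
members. Either \(X_0\) is a leaf, or each of its children accounts
for at most \(k\) members. In both cases \(|Q_0|\leq2k\), so
\(|Q\setminus Q_0|>k\).

To find a good set, let \(C\) label a basis of the columns of
\(M_{X_0}\), and suppose first that \(Q_0\) and \(C\) are known. Start
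with the set \(X\) of indices of the variables in \(Q_0\). While some
column of \(M_X\) is outside the column space of \(M[Z_X,C]\), add the
index of its label to \(X\). As long as \(X\subseteq X_0\), all
columns labelled by \(Z_{X_0^c}\) lie in that space. Thus \(X\) stays
inside \(X_0\). At the end \(w(X)\leq|C|\leq k\) and
\(Q\cap Z_X=Q_0\), so \(X\) is good. We run this procedure for all
\(Q_0\subseteq Q\) and all \(C\subseteq Z\) with \(|C|\leq k\), and
test each result. There are \(O_k(n^k)\) runs, each consisting of
\(O(n)\) Gaussian eliminations.
\end{proof}

\begin{proof}[Proof of part \textup{(2)}]
The root has width zero. Let \(I\) be a node with \(|I|\geq2\) and
\(w(I)\leq3k+2\). If \(w(I)>3k\), split it by Lemma~\ref{lem:split}.
Otherwise split off any one index. The singleton has width at most
two. The remainder has width at most \(3k+2\), since \(M_I\) loses two
rows and gains two columns. After \(n-1\) splits we have the tree, and
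part (1) applies with \(K=3k+2\).
\end{proof}

\subsubsection{Bit lengths}
Only the coefficients of the polynomials need an estimate, since all
other steps are Gaussian eliminations on submatrices of \(M\).

\begin{proof}[Proof of part \textup{(3)}]
After clearing denominators, we may assume that the entries of \(A\)
are integers of at most \(b\) bits. Say that \(f\) has size at most
\(t\) if, for some positive integer \(q\leq2^t\), the coefficients of
\(qf\) are integers whose absolute values sum to at most \(2^t\). The
monomials at the leaves have size zero, and bounds on the size add
under multiplication. By Cramer's rule, the \(c_s\) in
Lemma~\ref{lem:eliminate} are quotients of minors of \(M\) of order at
most \(K\), with a common denominator. A round therefore increases the
size by \(O_K(b+\log n)\). There are at most \(4n^2\) rounds in the
whole tree, so every polynomial has size \(O_K(n^2(b+\log n))\).
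\end{proof}

\subsection{Proof of Proposition~\ref{prop:formula}}

We derive the recursion of \cite[\S5.1]{Anwar} from the chain rule.
Put
\[
 \Delta_{IJ}=\sum_{i\in I,\,j\in J}a_{ij}\partial_{x_i}\partial_{y_j},
 \qquad H_I=e^{\Delta_{II}}m_I,\qquad P_I=\sigma_IH_I .
\]
The monomials of \(P_I\) lie in \(\mathcal M_I\), and
\(H_{\{i\}}=a_{ii}+x_iy_i\). At the root, \(P_{[n]}\) is the constant
term of \(\prod_{i,j}(1+a_{ij}\partial_{x_i}\partial_{y_j})\,m_{[n]}\),
which is \(\per A\).

Let \(I\) have children \(U,V\), and put
\(\Gamma=\Delta_{UV}+\Delta_{VU}\) and \(\sigma=\sigma_U\sigma_V\).
Grouping the factors in \eqref{eq:exp} gives
\(H_I=e^{\Gamma}(H_UH_V)\). The chain rule and \eqref{eq:blocks} give
\(\mathcal D_I\sigma=\sigma\Gamma\), and hence
\(e^{\mathcal D_I}\sigma=\sigma e^{\Gamma}\) in characteristic zero.
This remains true if the matrices \(R_J,C_J,B_{UV},B_{VU}\) have
indeterminate entries and \(\Gamma\) is defined by \eqref{eq:blocks}.
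On each monomial it is then an identity between polynomials with
integer coefficients, so it holds over every field. Therefore
\[
 P_I=\rho_I\sigma e^{\Gamma}(H_UH_V)
    =\rho_Ie^{\mathcal D_I}(P_UP_V).
\]
Taking coefficients at every node gives \eqref{eq:formula}. Since the
sum equals \(\per A\), Theorem~\ref{thm:main} computes it within the
stated bounds. \qed

\subsection{Proof of Theorem~\ref{thm:positive}}

The diagonal of \(M\) is zero, so \(\delta_zz=0\) for \(z\in Z\).
Applying \eqref{eq:expand} \(p\) times gives
\(\varphi(z^pf)=\varphi(\delta_z^pf)\). This vanishes, because
\(\delta_z^p=\sum_{z'}M(z,z')^p\partial_{z'}^p=0\). After each round
we may therefore delete all monomials with an exponent at least \(p\).
On a tree of width \(K\) at most \(p^{2K}\) terms remain, and the
evaluation takes \(p^{O(K)}n^{O(1)}\) operations.

It remains to avoid the enumeration of \(C\) in Lemma~\ref{lem:split}.
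Here we follow \cite{OS} and use the fact that a submodular function
on the subsets of an \(n\)-element set can be minimized with
\(n^{O(1)}\) evaluations and arithmetic operations \cite{Schrijver}.
The function \(w\) is submodular, since \(w(X)+|Z_X|\) is the
dimension of the space spanned by the rows labelled by \(Z_X\) in
\(M\) and in the identity matrix. For each of the at most
\(2^{3k+2}\) sets \(Q_0\subseteq Q\), the sets \(X\) with
\(Q\cap Z_X=Q_0\), if there are any, form an interval under inclusion.
Minimize \(w\) on each such interval. One of the minimizers is good.
Thus a tree of width at most \(3k+2\) is found in
\(2^{O(k)}n^{O(1)}\) operations. When no bound \(k\) is supplied, run
the construction for \(k=1,2,\ldots\) and stop at the first success.
\qed

\subsection{Proof of Corollary~\ref{cor:hafnian}}

Give each index one variable instead of two, and let \(M\) be \(A\)
with its diagonal replaced by zero. Then \(\varphi(m_{[n]})=\haf A\)
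and \(\rk M_I\leq w(I)\). The proofs of Theorems~\ref{thm:main}
and~\ref{thm:positive} use only that \(M\) is symmetric with zero
diagonal and that each index has at most two variables. They apply
with \(\rk M_I\) as the width of \(I\). \qed

\end{document}
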